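\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=1.4in,right=1.4in,top=1in,bottom=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{mainquestion}{Main Question}
\setenumerate[0]{label=(\alph*)}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ball}{\mathbb B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Packings of $\R^3$ by skew cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A packing of $\R^3$ by congruent infinite circular cylinders has density at most $\pi/\sqrt{12}$, the density of parallel cylinders in the hexagonal arrangement. A packing is called skew if no two of its cylinders are parallel. In 1990 K.~Kuperberg found a skew packing of positive density, which raised the problem of how dense a skew packing can be. We solve this problem by constructing a skew packing of density exactly $\pi/\sqrt{12}$. We also study the density measured uniformly over all large balls, and we show that its supremum among skew packings is again $\pi/\sqrt{12}$, but is not attained. Both the constructions and the obstruction come from the geometry of line fibrations of $\R^3$.
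\end{abstract}

\section{Introduction and statement of results}

A \emph{cylinder packing} of $\R^3$ is given by a family $\cL$ of lines, called \emph{axes}, any two of which are at distance at least $2$. The solid cylinders of radius $1$ about the axes have disjoint interiors, and we denote their union by $C(\cL)$. For the closed ball $\Ball(x,R)$ we put
\[
D(x,R)=\frac{\vol\big(C(\cL)\cap \Ball(x,R)\big)}{\vol \Ball(x,R)}.
\]
The \emph{upper} and \emph{lower densities} of $\cL$ are the upper and lower limits of $D(0,R)$ as $R\to\infty$. When they agree, their common value is the \emph{density}. A packing is \emph{skew}, or \emph{nonparallel}, if no two axes are parallel. Throughout,
\[
\delta_0=\pi/\sqrt{12}=0.9068\ldots
\]

\begin{example} The following three packings are the ingredients of this paper.
\label{ex:packings}
\begin{enumerate}
\item The vertical lines through a hexagonal lattice of minimal distance $s\ge 2$ form a packing $\cH_s$ of density $4\delta_0/s^2$.
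\item Cut $\R^3$ into horizontal slabs, and fill each slab with parallel horizontal cylinders, using a different direction in each slab.
\item Let $Q\subset\C$ be a finite set whose points are at mutual distances greater than $2$. For small $\varepsilon>0$, the lines $t\mapsto (p+t\varepsilon ip,\,t)$, $p\in Q$, form a finite skew packing. They are fibers of a Hopf fibration of $\R^3=\C\times\R$ by skew lines.
\end{enumerate}
\end{example}

A.~Bezdek and W.~Kuperberg \cite{BK} proved that every cylinder packing has upper density at most $\delta_0$. It is far from obvious that a skew packing can have positive density at all, since each cylinder must avoid all the others along its entire length. The first such packing was found by K.~Kuperberg \cite{K}. The density was raised to $5/12$ by Graf and Paukowitsch \cite{GP}, and to $1/2$ by Ismailescu and Laskawiec \cite{IL}, who also showed that inside a prescribed ball a skew packing can be almost as dense as a parallel one. The best results known to us are those of Eliyahu \cite{E}: a skew packing of lower density $\pi/6=0.5235\ldots$, and another whose \emph{upper} density is $\delta_0$. This leaves a wide gap in the problem considered in all of these papers.

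\begin{mainquestion}
What is the greatest density of a skew cylinder packing?
\end{mainquestion}

Our main result answers this question.

\begin{thm}
\label{thm:main}
There exists a skew cylinder packing of density $\pi/\sqrt{12}$. More precisely, for every function $\omega$ with $\omega(R)\to\infty$ as $R\to\infty$, there exists a skew packing such that
\[
D(0,R)\ge \delta_0-\frac{\omega(R)}{R}
\]
for all sufficiently large $R$.
\end{thm}

Thus the volume lost by forbidding parallel cylinders can be made barely larger than a boundary term. However, density does not detect large holes far from the origin, so it is natural to consider a stricter measurement.

\begin{definition}
The \emph{uniform density} of a packing is $\liminf_{R\to\infty}\,\inf_{x\in\R^3}D(x,R)$.
\end{definition}

The packing $\cH_2$ has uniform density $\delta_0$. Skew packings come arbitrarily close to this value but cannot reach it.

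\begin{thm}
\label{thm:uniform}
For every $\varepsilon>0$ there exists a skew packing of uniform density at least $\delta_0-\varepsilon$.
\end{thm}

\begin{thm}
\label{thm:rigid}
A skew packing of upper density $\delta_0$ has uniform density at most $\delta_0/3$. In particular, every packing of uniform density $\delta_0$ contains two parallel cylinders.
\end{thm}

Our approach is taken from Harrison's study of fibrations of $\R^3$ by lines \cite{H2}. There a family of lines is written as $t\mapsto p+tB(p)$, and the lines through $p$ and $q$ are disjoint exactly when $p-q$ is not a multiple of $B(p)-B(q)$. For the Hopf map $H(p)=ip$ these two vectors are perpendicular, and Harrison produces new fibrations from compositions $B=H\circ f$. He contrasts the skew fibrations with the \emph{$1$-parameter fibrations}, in which each member of a family of parallel planes is filled by parallel lines. His main tool is to push off from such a plane and follow the directions of the lines that are met.

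A single skew fibration cannot supply the axes for Theorem \ref{thm:main} (see Proposition \ref{prop:fibration}). We therefore combine the two types. We start from Example \ref{ex:packings}(b), a discrete $1$-parameter fibration, and push its cylinders off their horizontal planes, one finite block at a time, by maps of the form $H\circ f$. A block which has been pushed off eventually crosses every other slab, and the cylinders in its way must be discarded. Because the other slabs have different directions, these cylinders lie as far from the origin as we please. Twisting a finite parallel packing, as in Example \ref{ex:packings}(c), is also the idea behind the local result of \cite{IL}; the difficulty is to make infinitely many twisted blocks coexist.

For Theorem \ref{thm:rigid} we use the non-intersection condition in the opposite direction. In a nearly hexagonal region it forces $B$ to be nearly a multiple of $H$, and then the cylinders must spread apart.

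In Section \ref{sec:pushoff} we describe the construction and prove Theorems \ref{thm:main} and \ref{thm:uniform}. Section \ref{sec:rigid} contains the proof of Theorem \ref{thm:rigid} and can be read independently. In both sections $\len(\cL,X)$ denotes the total length of the axes inside a set $X$. Slicing each cylinder into unit disks gives
\begin{equation}
\label{eq:len}
\pi\len\big(\cL,\Ball(x,R-1)\big)\le \vol\big(C(\cL)\cap\Ball(x,R)\big)\le \pi\len\big(\cL,\Ball(x,R+1)\big).
\end{equation}
In particular, the number of axes which meet a ball is bounded in terms of its radius.

\section{Pushing off from a layered packing}
\label{sec:pushoff}

In this section $C$ denotes an absolute constant, which may change from line to line.

\subsection{Layered packings}

Choose heights $h_k$, $k\in\Z$, with $w_k=h_{k+1}-h_k\ge 20$, and pairwise nonparallel horizontal unit vectors $u_k$. \emph{Slab $k$} is the region $h_k\le x_3\le h_{k+1}$. Let $n_k$ be a horizontal unit vector orthogonal to $u_k$, and identify the linear plane $u_k^\perp$ with $\C$ by $an_k+be_3\mapsto a+ib$.

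Slab $k$ meets $u_k^\perp$ in a strip, which we cut into squares of side $w_k$. In $u_k^\perp$ choose a hexagonal lattice of minimal distance $s_k=2+1/w_k$, and keep those lattice points which lie in a square, at distance at least $2$ from its boundary. The lines with direction $u_k$ through these points, for all $k$, form the \emph{layered packing} $\cL_0$.

The points kept in one square form a \emph{block}, and we use the same word for the lines through them. Two lines of the same block are at distance at least $s_k>2$. Lines of different blocks are at distance at least $4$.

\begin{lem}
\label{lem:layered}
If a ball $\Ball$ of radius $R\ge4$ meets $\nu$ slabs, then
\[
\pi\len(\cL_0,\Ball)\ge \delta_0\vol\Ball-C\nu R^2.
\]
\end{lem}

\begin{proof}
Let $X_k$ be the set of points of slab $k$ which lie in the concentric ball of radius $R-2$ and whose projections to $u_k^\perp$ are at distance at least $4$ from the sides of the squares. We first show that the sets $X_k$ fill $\Ball$ up to volume $C\nu R^2$. The outer shell of $\Ball$ has volume at most $CR^2$. In each slab, the horizontal sides of the squares exclude volume at most $8\pi R^2$. The vertical sides give at most $(2R+8)/w_k+1$ relevant walls, each of which excludes volume at most $16R\min(w_k,2R)$. Together the walls exclude at most $CR^2$.

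The Voronoi cells of the lattice in $u_k^\perp$ have area $\frac{\sqrt3}{2}s_k^2=\sqrt{12}\,(1+\frac{1}{2w_k})^2$ and circumradius less than $2$. Hence, for a point of $X_k$, the nearest lattice line belongs to $\cL_0$, and the nearest point on that line lies in $\Ball$. It follows that $\pi$ times the length in $\Ball$ of the lines of slab $k$ is at least $\delta_0(1-1/w_k)\vol X_k$. Since $\vol X_k\le\pi R^2w_k$, summing over $k$ proves the lemma.
\end{proof}

\subsection{The pushoff of a block}

Let $Q\subset u_k^\perp=\C$ be a block. For $\eta\ge0$ and $p\in Q$ define
\[
B_\eta(p)=i(\eta+\eta^2p),\qquad \ell_\eta(p)=\big\{p+t\,(u_k+B_\eta(p)) \ \big|\ t\in\R\big\}.
\]
The lines $\ell_0(p)$ are the original lines of the block. The term $i\eta$ tilts the whole block out of its slab, and the much smaller term $i\eta^2p$ is a Hopf twist.

\begin{lem}[Pushoff Lemma]
\label{lem:pushoff}
The following hold for all sufficiently small $\eta>0$.
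\begin{enumerate}
\item The lines $\ell_\eta(p)$, $p\in Q$, are not horizontal, are pairwise nonparallel, and are at mutual distances greater than $2$.
\item Each $\ell_\eta(p)$ is at distance greater than $2$ from every line of $\cL_0$ which lies in slab $k$ but in another block.
\end{enumerate}
Moreover, let $\ell$ be a fixed line, not parallel to $u_k$, with $\dist(\ell,\ell_0(p))>2$. Then for all sufficiently small $\eta$,
\begin{enumerate}[resume]
\item $\ell$ and $\ell_\eta(p)$ are not parallel, and $\dist(\ell,\ell_\eta(p))>2$.
\end{enumerate}
\end{lem}

\begin{proof}
The distance between nonparallel lines $p+\R v$ and $q+\R v'$ is
\[
\frac{|\langle p-q,\,v\times v'\rangle|}{|v\times v'|}.
\]
This is continuous wherever $v\times v'\neq0$, which gives (c).

For (a), the vertical component of $B_\eta(p)$ is $\eta+\eta^2\operatorname{Re}p$, which is positive for small $\eta$. Let $v$ and $v'$ be the direction vectors at distinct points $p,q\in Q$. Then
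\[
\eta^{-2}\,v\times v'=v\times i(q-p)\longrightarrow u_k\times i(q-p)\qquad\text{as }\eta\to0.
\]
The limit is a nonzero multiple of $p-q$. So the two lines are nonparallel, and their distance tends to $|p-q|>2$.

For (b), let $q$ be a point of another block in slab $k$. Then $|\operatorname{Re}(q-p)|\ge4$ and $|\operatorname{Im}(q-p)|\le w_k$. The distance from $\ell_0(q)$ to $\ell_\eta(p)$ equals the distance in $\C$ from $q$ to the projected line $p+\R\, i(1+\eta p)$. If $\theta=\arg(1+\eta p)$, this is at least $4|\cos\theta|-w_k|\sin\theta|$. The bound does not depend on $q$ and tends to $4$ as $\eta\to0$.
\end{proof}

We now push off all the blocks. Enumerate them as $Q_1,Q_2,\dots$, and construct finite skew packings $\mathcal F_0=\emptyset\subset\mathcal F_1\subset\cdots$, none of which contains a horizontal line, as follows.

Given $\mathcal F_{m-1}$, call a line of $Q_m$ \emph{discarded} if it is within distance $2$ of some line of $\mathcal F_{m-1}$, and \emph{retained} otherwise. Choose $\eta_m>0$ so small that (a) and (b) hold for $Q_m$, and that (c) holds for every retained line $\ell_0(p)$ and every $\ell\in\mathcal F_{m-1}$. Item (c) applies because $\ell$ is not horizontal. Form $\mathcal F_m$ by adding to $\mathcal F_{m-1}$ the pushoffs $\ell_{\eta_m}(p)$ of the retained lines.

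The union $\cL=\bigcup_m\mathcal F_m$ is a skew packing. We record two features of the construction. First, at each step we are free to take $\eta_m$ smaller. Second, by (b), a discarded line is always within distance $2$ of the pushoff of a line from a \emph{different} slab. We say that this pushoff \emph{discards} it.

\subsection{A skew packing of maximal density}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $\omega(R)$ by $\inf_{r\ge R}\omega(r)$, we may assume that $\omega$ is nondecreasing. Take $h_0=0$ and $h_{-k}=-h_k$, with $h_k$ increasing so quickly that $\omega(h_k)\ge(2k+2)^3$ for $k\ge1$. For $R\ge h_1$, the number $\nu(R)$ of slabs meeting $\Ball(0,R)$ is then at most $\omega(R)^{1/3}$. Next choose radii $R_m$, increasing to infinity, with
\[
\omega(R_m)\ge(|Q_1|+\dots+|Q_m|)^3.
\]

Only finitely many lines of $\cL_0$ meet $\Ball(0,R_m)$. Those which are not in the slab of $Q_m$ are nonparallel to the lines of $Q_m$ and at distance at least $4$ from them. By Lemma \ref{lem:pushoff}(c), we can choose $\eta_m$ so small that the pushoffs from $Q_m$ discard no line meeting $\Ball(0,R_m)$. Consequently, for large $R$, the discarded lines which meet $\Ball(0,R)$ are all discarded by a set of at most
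\[
\sum_{R_m<R}|Q_m|\le\omega(R)^{1/3}
\]
pushoffs.

Let $\ell$ be one of these pushoffs. The lines of slab $k$ which it discards lie within distance $2$ of the plane $\ell+\R u_k$, so their cylinders lie within distance $3$ of this plane. By \eqref{eq:len}, their total length in $\Ball(0,R)$ is at most $6(R+1)^2$. Summing over the slabs and over $\ell$, we find that the discarded lines have total length at most $C\omega(R)^{2/3}R^2$ in $\Ball(0,R)$.

Finally, $p$ is the point of $\ell_0(p)$ nearest to the origin, and $p$ also lies on $\ell_\eta(p)$. So pushing off a line does not shorten its chord in $\Ball(0,R)$. Lemma \ref{lem:layered} now gives
\[
\pi\len\big(\cL,\Ball(0,R)\big)\ge\delta_0\vol\Ball(0,R)-C\omega(R)^{2/3}R^2.
\]
By \eqref{eq:len}, $D(0,R)\ge\delta_0-\omega(R)/R$ for large $R$. Taking $\omega(R)=\log R$ gives lower density at least $\delta_0$. The upper density is at most $\delta_0$ by \cite{BK} (see also \eqref{eq:upper} below), so the density exists and equals $\delta_0$.
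\end{proof}

\subsection{Uniform density}

For Theorem \ref{thm:uniform} we use slabs of constant thickness, and we choose their directions so that only a few nearby slabs are damaged at any one place.

Fix integers $w\ge20$ and $M\ge2$, and put $h_k=kw$ and $b=9M^2$. Choose distinct numbers $\tau_k\in(0,1)$ with $\tau_k\to0$ as $|k|\to\infty$. Write $k=aM+r$ with $1\le r\le M$, and let $u_k$ be the horizontal direction of slope
\[
\sigma_k=b^{\,r}+\tau_k.
\]
The $M$ consecutive slabs with a given value of $a$ form a \emph{window}. We identify horizontal vectors with elements of $\R^2$, and we write $\bar y$ for the horizontal part of $y\in\R^3$. The directions have two properties.
\begin{itemize}
\item The slopes are bounded and distinct, and they accumulate only at the numbers $b^r$. So for each $j$ there is $\gamma_j>0$ with $|\langle u_j,n_k\rangle|\ge\gamma_j$ for all $k\ne j$.
\item The slopes within a window differ by at least $1$. So there is $\kappa>0$ such that, for every $x\in\R^2$, at most one slab of each window satisfies $|\langle x,n_k\rangle|<\kappa|x|$. We call such a slab \emph{exceptional} for $x$.
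\end{itemize}
A point $p+tu_k$ on a line of the block $Q_m$ is \emph{bad} if that line is discarded, or if $|tB_{\eta_m}(p)|>1$, so that the pushoff moves the point by more than $1$.

\begin{lem}
\label{lem:window}
The numbers $\eta_m$ can be chosen so that, for every vertical line and every window, at most $6w^2+1$ slabs of the window contain a bad point within distance $1$ of the vertical line.
\end{lem}

\begin{proof}
Consider the vertical line over $x\in\R^2$ and the window with index $a$, and put $Z=1+|a|$. Suppose that slab $k$ of this window contains a bad point within distance $1$ of the vertical line, and that slab $k$ is not exceptional for $x$. We show that there are at most $6w^2$ such $k$. Each smallness condition on $\eta_m$ below is independent of $x$, $a$ and $k$.

\emph{Step 1. The bad point lies on a discarded line.} Otherwise it is $p+tu_k$, with $p$ in some block $Q_m$ and $|tB_{\eta_m}(p)|>1$. For small $\eta_m$ we have $|B_{\eta_m}(p)|\le2\eta_m$, so
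\[
|x|\ge|t|-1\ge\frac1{2\eta_m}-1,\qquad\text{while}\qquad|\langle x,n_k\rangle|\le|p|+1.
\]
If $\eta_m$ is small enough, this makes slab $k$ exceptional, a contradiction.

So the bad point lies on a line $\ell$ which is discarded by a pushoff $p+\R v$. Here $p$ belongs to a block $Q_m$ in a slab $j\ne k$, and $v=u_j+B_{\eta_m}(p)$. For small $\eta_m$,
\begin{equation}
\label{eq:v}
\eta_m/2\le v_3\le2\eta_m,\qquad \gamma_j/2\le|\langle\bar v,n_k\rangle|\le2.
\end{equation}
Let $q=p+tv$ be a point within distance $2$ of $\ell$. Then
\begin{equation}
\label{eq:q}
|\langle\bar q-x,n_k\rangle|\le3,\qquad kw\le q_3\le(k+1)w,\qquad|q_3-p_3|\ge2.
\end{equation}
The last inequality holds because the heights of $\ell$ and $p$ differ by at least $4$.

\emph{Step 2. The block $Q_m$ is determined by $x$ and the window.} Let $c$ denote constants which depend on $\cL_0$ and $Q_m$, but not on $\eta_m$, $x$, $a$ or $k$. By \eqref{eq:q}, $Z/c\le|q_3-p_3|\le cZ$. Since $q_3-p_3=tv_3$, the number $|t|$ lies between $Z/(c\eta_m)$ and $cZ/\eta_m$. Now $\langle x,n_k\rangle$ differs from $t\langle\bar v,n_k\rangle$ by at most $|p|+3$. So by \eqref{eq:v}, for small $\eta_m$, the same kind of bounds hold for $|\langle x,n_k\rangle|$. As slab $k$ is not exceptional, $\kappa|x|\le|\langle x,n_k\rangle|\le|x|$. We conclude that there is a constant $c_m$, independent of $\eta_m$, such that
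\[
\frac{|x|}{Z}\in I_m=\Big[\frac1{c_m\eta_m},\ \frac{c_m}{\eta_m}\Big].
\]
We choose $\eta_m$ so small that $I_m$ lies to the right of $I_1,\dots,I_{m-1}$. Then $|x|/Z$ determines $m$. A block has at most $w^2$ lines, so it remains to show that a single pushoff accounts for at most six values of $k$.

\emph{Step 3. A cross-ratio.} Fix the pushoff $p+\R v$. Its point lying over the line $x+\R u_k$ has height $F_k=\Phi(\sigma_k)$, where
\[
\Phi(\sigma)=p_3+v_3\,\frac{\langle x-\bar p,(-\sigma,1)\rangle}{\langle\bar v,(-\sigma,1)\rangle}
\]
is a fractional linear function of $\sigma$. By \eqref{eq:v} and \eqref{eq:q}, $|F_k-q_3|\le12\eta_m/\gamma_j$, which we may assume is at most $1$. Thus $kw-1\le F_k\le(k+1)w+1$.

If there were seven values of $k$, we could select four of them, $k_1<k_2<k_3<k_4$, no two consecutive. The four heights $F_{k_i}$ then increase with $i$, and their differences lie between $w-2$ and $Mw+2$. In particular $\Phi$ is not constant, so it preserves cross-ratios. But
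\[
\frac{(F_{k_2}-F_{k_1})(F_{k_4}-F_{k_3})}{(F_{k_3}-F_{k_1})(F_{k_4}-F_{k_2})}\ge\Big(\frac{w-2}{Mw+2}\Big)^2\ge\frac1{4M^2},
\]
whereas
\[
\frac{(\sigma_{k_2}-\sigma_{k_1})(\sigma_{k_4}-\sigma_{k_3})}{(\sigma_{k_3}-\sigma_{k_1})(\sigma_{k_4}-\sigma_{k_2})}\le\frac{\sigma_{k_2}}{\sigma_{k_3}}\le\frac2b<\frac1{4M^2}.
\]
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Choose the $\eta_m$ as in Lemma \ref{lem:window}, and let $\Ball$ be any ball of radius $R\ge4$. At each bad point place the unit disk perpendicular to its line. This disk stays inside its slab. By the lemma, a vertical line meets the union of the disks in a set of length at most $(6w^2+1)w$ within each window. A window has height $Mw$. Integrating over vertical lines, we find that the bad points in $\Ball$ have total length at most
\[
(R+1)^2\,(6w^2+1)\,w\,\Big(\frac{2(R+1)}{Mw}+2\Big)\le C\frac{w^2}{M}R^3+Cw^3R^2.
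\]

The ball $\Ball$ meets at most $2R/w+2$ slabs. By Lemma \ref{lem:layered}, $\pi$ times the length of the points of $\cL_0$ in $\Ball$ which are not bad is therefore at least
\[
\Big(\delta_0-\frCw-C\frac{w^2}{M}\Big)\vol\Ball-Cw^3R^2.
\]
The pushoff $p+tu_k\mapsto p+t(u_k+B_{\eta_m}(p))$ carries these points into axes of $\cL$. It is injective, does not decrease length, and moves each of these points by at most $1$. By \eqref{eq:len}, the uniform density of $\cL$ is at least $\delta_0-C/w-Cw^2/M$. Now choose $w$ large, and then $M$ large.
\end{proof}

\section{Rigidity of dense skew packings}
\label{sec:rigid}

\subsection{Slices of Voronoi cells}

Put $\rho=2/\sqrt3$. For a point $x$ on an axis $\ell$ of a packing, define
\[
E(x)=\big\{y\in x+\ell^\perp\ \big|\ |y-x|<\rho,\ \ |y-x|\le\dist(y,\ell')\text{ for every axis }\ell'\big\},
\]
and let $A(x)$ be the area of $E(x)$. The next inequality, and the method of proving it, are due to Bezdek and Kuperberg \cite{BK}. We include a proof because we need the case of equality.

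\begin{lem}
\label{lem:slice}
We have $A(x)\ge\sqrt{12}$. If equality holds, then there is a regular hexagon in $x+\ell^\perp$, with center $x$ and side $2$, each of whose vertices lies on an axis.
\end{lem}

\begin{proof}
Take $x=0$ and $P=\ell^\perp$. Let $\ell'$ be another axis, with unit direction $v$, and let $q$ be its point nearest to $0$, so that $|q|\ge2$. The set
\[
K=\{y\in P \mid |y|\le\dist(y,\ell')\}=\{y\in P\mid 2\langle y,q\rangle+\langle y,v\rangle^2\le|q|^2\}
\]
is convex and contains the unit disk. It is bounded by a parabola, a line, or two parallel lines.

No point $y$ with $|y|\le\rho$ lies outside two of the sets $K$. Otherwise there would be three points $y_1,y_2,y_3$ on different axes with $\sum|y_i-y|^2<3\rho^2=4$, and this is impossible since
\[
12\le\sum_{i<j}|y_i-y_j|^2\le3\sum_i|y_i-y|^2.
\]
So the open arcs of the circle $|y|=\rho$ which lie outside the various sets $K$ are pairwise disjoint. By convexity, $E(0)$ coincides with the corresponding $K$ in the sector over each such arc. Away from these sectors it coincides with the open disk of radius $\rho$.

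Consider one arc, of angular width $2\varphi$. If $y=\rho e$ lies on it, put $\alpha=\langle e,q\rangle/|q|$. Since $\langle e,v\rangle^2\le1-\alpha^2$, the condition $y\notin K$ gives $(|q|-\rho\alpha)^2<\rho^2$, and hence $\alpha>\sqrt3-1$. Therefore
\[
\varphi\le\varphi_0=\arccos(\sqrt3-1)<3/4.
\]
The part of $K$ in the sector consists of a triangle together with a possibly degenerate parabolic segment on a chord of length $2\rho\sin\varphi$. The tangent parallel to the chord supports $K$, so its distance from $0$ is at least $1$. The area of a parabolic segment is two thirds of base times height. Hence the area of $K$ in the sector is at least
\[
g(\varphi)=\rho^2\sin\varphi\cos\varphi+\tfrac43\rho\sin\varphi\,\max(0,\,1-\rho\cos\varphi).
\]

On $[0,\pi/6]$ we have $g=\frac23\sin2\varphi$. This is strictly concave and agrees with $\frac{2\sqrt3}{\pi}\varphi$ at both endpoints. On $[\pi/6,\varphi_0]$ we have $g=\frac8{3\sqrt3}\sin\varphi-\frac29\sin2\varphi$, so that
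\[
g''=\tfrac{16}9\sin\varphi\,\big(\cos\varphi-\tfrac{\sqrt3}2\big)\le0,\qquad g(\varphi_0)>0.8271>\tfrac{2\sqrt3}{\pi}\cdot\tfrac34.
\]
Thus $g(\varphi)\ge\frac{\sqrt3}{\pi}\cdot2\varphi$ on $(0,\varphi_0]$, with equality only at $\varphi=\pi/6$. Away from the sectors, the area per unit angle is $\frac23>\frac{\sqrt3}\pi$. Adding up gives $A(0)\ge2\sqrt3=\sqrt{12}$.

If equality holds, there are six arcs of width $\pi/3$, and in each sector the boundary of $K$ is the chord. The midpoint $y$ of a chord satisfies $|y|=1=\dist(y,\ell')$. The point of $\ell'$ nearest to $y$ is at distance at least $2$ from $0$, so it is $2y$. These six points form the required hexagon.
\end{proof}

The slices along different axes overlap in a set of volume zero. Writing $ds$ for length along the axes, we obtain
\begin{equation}
\label{eq:upper}
\sqrt{12}\,\len\big(\cL,\Ball(0,R)\big)\le\int_{\Ball(0,R)}A\,ds\le\vol\Ball(0,R+\rho).
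\end{equation}
Together with \eqref{eq:len}, this is the Bezdek--Kuperberg bound $\delta_0$ on the upper density.

\subsection{Limits of skew packings}

We say that packings $\cL_n$ \emph{converge} to $\cL'$ if every line of $\cL'$ is a limit of lines $\ell_n\in\cL_n$, and every subsequential limit of lines $\ell_n\in\cL_n$ belongs to $\cL'$. The number of axes meeting a given ball is uniformly bounded. It follows that every sequence of packings has a convergent subsequence, that the limit is a (possibly empty) packing, and that the volume covered in each fixed ball converges. The \emph{hull} of $\cL$ is the set of all limits of congruent copies of $\cL$.

\begin{lem}
\label{lem:hex}
If $\cL$ has upper density $\delta_0$, then some member of its hull contains $\cH_2$.
\end{lem}

\begin{proof}
Let $\mu$ be the nonnegative measure $(A-\sqrt{12})\,ds$ on the axes. By \eqref{eq:len} and \eqref{eq:upper}, there are radii $R_n\to\infty$ such that $\len(\cL,\Ball(0,R_n))$ is comparable to $R_n^3$ and $\mu(\Ball(0,R_n))=o(R_n^3)$. For fixed $r$, the length of the axes in a ball of radius $r$ is uniformly bounded, so Fubini's theorem gives
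\[
\int_{\Ball(0,R_n-r)}\mu(\Ball(x,r))\,ds(x)=o(R_n^3).
\]
Hence, for each positive integer $r$, there is a point $x_r$ on an axis with $\mu(\Ball(x_r,r))<1/r$. Translate $x_r$ to the origin and pass to a subsequential limit $\cL'$, which is nonempty.

The area $A(x)$ depends only on the finitely many axes within distance $2\rho$ of $x$. It is continuous under convergence of packings, because the boundaries of the sets $K$ have area zero. By Fatou's lemma, $A=\sqrt{12}$ almost everywhere on every axis $\ell$ of $\cL'$.

An axis which is not parallel to $\ell$ can be at distance exactly $2$ from at most one point of $\ell$. Choose $x\in\ell$ with $A(x)=\sqrt{12}$, outside this countable set of points. Lemma \ref{lem:slice} then shows that $\ell$ has six \emph{parallel} neighbors at distance $2$, arranged in a regular hexagon. The same holds for each of these neighbors, whose hexagon must include $\ell$. Continuing in this way, we find a congruent copy of $\cH_2$ in $\cL'$.
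\end{proof}

The next lemma is where skewness enters. A nearly hexagonal part of a skew packing is nearly a part of a Hopf fibration, and the fibers of a Hopf fibration diverge.

\begin{lem}[Spreading Lemma]
\label{lem:spread}
Suppose that $\cL$ is skew and that some member of its hull contains $\cH_2$. Then the hull contains $\cH_s$ for every $s$ with $2<s<2\sqrt3$.
\end{lem}

\begin{proof}
Let $\Lambda\subset\C$ be the lattice of $\cH_2$, with $0\in\Lambda$. There are congruent copies $\cL_n$ of $\cL$ which contain, for each $p\in\Lambda$ and all large $n$, an axis
\[
t\mapsto\big(a_n(p)+tB_n(p),\ t\big),\qquad a_n(p)\to p,\quad B_n(p)\to0.
\]
After small rotations we may assume that $B_n(0)=0$.

Let $p,q$ be adjacent points of $\Lambda$, and put $\Delta a=a_n(p)-a_n(q)$ and $\Delta B=B_n(p)-B_n(q)$. Skewness gives $\Delta B\ne0$, and the packing condition gives $|\Delta a+t\,\Delta B|\ge2$ for all real $t$. Since $|\Delta a|\to2$, the angle between $\Delta a$ and $\Delta B$ tends to $\pi/2$. In other words, the nonzero complex number
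\[
\lambda_n(pq)=\frac{B_n(p)-B_n(q)}{i(p-q)}
\]
satisfies $\operatorname{Im}\lambda_n(pq)=o(|\lambda_n(pq)|)$.

For a triangle $pqr$ of mutually adjacent points,
\[
\lambda_n(pq)(p-q)+\lambda_n(qr)(q-r)+\lambda_n(rp)(r-p)=0.
\]
Divide by the largest modulus of the three coefficients. Every subsequential limit is then a nontrivial real linear relation among the three edge vectors, and such a relation has equal coefficients. So the ratios of the three numbers $\lambda_n$ tend to $1$. Any two edges of the lattice are joined by a chain of triangles. Therefore, if $\lambda_n^*$ is the real part of $\lambda_n$ on one fixed edge,
\[
B_n(p)/\lambda_n^*\longrightarrow ip\qquad\text{for every }p\in\Lambda.
\]

Given $\tau>0$, translate $\cL_n$ vertically by $-\tau/\lambda_n^*$. The axis labeled by $p$ now converges to the vertical line through $(1+i\tau)p$. So a member of the hull contains a congruent copy of $\cH_s$, where $s=2\sqrt{1+\tau^2}$. If $s<2\sqrt3$, every point of $\R^3$ is at distance at most $s/\sqrt3<2$ from a line of this copy. There is no room for another axis, so this member of the hull is congruent to $\cH_s$.
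\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Lemmas \ref{lem:hex} and \ref{lem:spread}, the hull contains $\cH_s$ for $2<s<2\sqrt3$. For each $R$, the number $\inf_xD(x,R)$ is therefore at most the fraction of $\Ball(0,R)$ covered by $\cH_s$. Letting $R\to\infty$ shows that the uniform density is at most $4\delta_0/s^2$, and letting $s\to2\sqrt3$ gives the bound $\delta_0/3$. Finally, a packing of uniform density $\delta_0$ has upper density $\delta_0$, so it cannot be skew.
\end{proof}

\subsection{Packings contained in a skew fibration}

We finish by explaining why one skew fibration does not suffice for Theorem \ref{thm:main}. A \emph{skew fibration} is a continuous unit vector field $V$ on $\R^3$ whose integral curves are pairwise nonparallel lines. Harrison \cite{H1,H2} showed that skew fibrations are \emph{continuous at infinity}: if $u$ is a value of $V$, and if $|x_n|\to\infty$ and $x_n/|x_n|\to\pm u$, then $V(x_n)\to u$.

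\begin{prop}
\label{prop:fibration}
If the axes of a packing are fibers of a single skew fibration, then its upper density is less than $\delta_0$.
\end{prop}

\begin{proof}
Let $u=V(0)$, and let $W$ be a small open disk about $0$ in $u^\perp$. The map $V$ is injective on $W$, so $V(W)$ is a neighborhood of $u$ by invariance of domain. By continuity at infinity, $V$ takes values in $V(W)$ on some truncated open cone $T$ about $u$. Distinct fibers have distinct directions, so every fiber which meets $T$ also meets $W$. Thus only finitely many axes meet $T$, and they have length $O(R)$ in $\Ball(0,R)$.

The slices $E(x)$ along all the other axes miss the points of $T$ at distance greater than $\rho$ from $\partial T$. These points fill a fixed positive fraction of $\Ball(0,R)$ for large $R$. We may remove them from the right side of \eqref{eq:upper}, at the cost of an error $O(R)$, and the proposition follows.
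\end{proof}

\section{Conclusion}

Forbidding parallel cylinders does not lower the maximal density, and it does not lower the supremum of the uniform density. It does prevent that supremum from being attained. The Hopf twist is responsible for both facts: it lets a finite hexagonal bundle become skew at no cost, and it forces the same bundle to spread out far away.

We leave two questions open. The first is whether the function $\omega$ in Theorem \ref{thm:main} is necessary. Can a skew packing satisfy $D(0,R)\ge\delta_0-O(1/R)$?

The second concerns randomness. Our construction depends on an enumeration of the blocks and on a rapidly decreasing sequence of tilts, so it does not produce a translation-invariant random packing. What is the supremum of the densities of translation-invariant random packings which are almost surely skew?

\end{document}
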